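\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Boundary gradient estimates for Lam\'e systems]
{A short proof of the boundary gradient estimates for Lam\'e systems with partially infinite coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pointwise gradient bound of Bao, Ju and Li for an elastic body with a rigid inclusion near its boundary, in all dimensions and under the original hypotheses. One weighted energy inequality identifies the gradient in the gap, and the balance of forces on the inclusion then gives the blow-up rate. The same two facts yield a necessary and sufficient condition for the matching lower bound. It contains the criterion of Bao, Ju and Li in dimensions $d\geq4$. In dimensions two and three their criterion needs a correction, as we show by an example.
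\end{abstract}

\maketitle

\section{Introduction and main results}

A stiff inclusion at a small distance $\ep$ from the boundary of an elastic body can produce a large stress in the gap. Bao, Ju and Li \cite{BJL} found the rate at which this stress may grow as $\ep\to0$. The purpose of this paper is to derive their estimate directly, with no decomposition of the solution, no iteration, and no linear system for the rigid displacement.

Let $D\subset\R^d$, $d\ge2$, be a bounded domain and let $D_1$ be a strictly convex open set with $\overline D_1\subset D$. Both boundaries are of class $C^{2,\gamma}$, $0<\gamma<1$, uniformly in $\ep:=\dist(D_1,\partial D)$. In particular $D_1$ contains a ball of fixed radius. Put $\Omega:=D\setminus\overline D_1$, and choose coordinates $x=(x',x_d)$ in which the closest points are $P=0\in\partial D$ and $P_1=\ep e_d\in\partial D_1$. For $|x'|<2R$, the boundaries near these points are graphs $x_d=h(x')$ and $x_d=\ep+h_1(x')$, where $h$, $h_1$ and their gradients vanish at $0'$. For $0<t\le 2R$ we write
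\[
\Omega_t:=\{h(x')<x_d<\ep+h_1(x'),\ |x'|<t\}\subset\Omega,
\]
and $\Gamma_t\subset\partial D_1$ for the top of $\Omega_t$. We keep the standing assumptions of \cite{BJL}: for some positive constants $\kappa_1,\kappa_2,\kappa_3$,
\begin{gather}
\nabla^2(h_1-h)(0')\ge\kappa_1\,\mathrm{Id},\qquad
\|h\|_{C^{2,\gamma}}+\|h_1\|_{C^{2,\gamma}}\le\kappa_2,\label{convex}\\
\dist(x,\partial D)+\dist(x,\partial D_1)\ge\kappa_3\quad\text{in }\Omega\setminus\Omega_R.\label{sep}
\end{gather}
Condition \eqref{sep} says that there is only one narrow region; in \cite{BJL} it is implicit in (3.3). The fixed number $R\le1/2$ is so small that $h_1-h\ge\kappa_1|x'|^2/4$ for $|x'|<2R$.

Let $\mu$ and $d\lambda+2\mu$ lie in $[\delta_0,1/\delta_0]$ for some $\delta_0>0$. Then $\lambda+\mu>0$. With $e(u):=\frac12(\nabla u+(\nabla u)^T)$ and $n$ the outer unit normal of $D_1$, set
\begin{gather*}
\sigma(u):=\lambda(\nabla\cdot u)\,\mathrm{Id}+2\mu e(u),\qquad \partial_\nu u:=\sigma(u)n,\\
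\LL u:=\nabla\cdot\sigma(u)=\mu\Delta u+(\lambda+\mu)\nabla(\nabla\cdot u).
\end{gather*}
The traction $\partial_\nu u$ is always taken from $\Omega$. Let $\{\psi_\alpha\}$ be the basis of the rigid displacements that consists of $\psi_\alpha=e_\alpha$ for $\alpha\le d$ and the rotations $x_je_k-x_ke_j$, $j<k$, for $\alpha>d$. The Lam\'e system with partially infinite coefficients is
\begin{equation}\label{main}
\begin{cases}
\LL u=0&\text{in }\Omega,\\
e(u)=0&\text{in }D_1,\\
\int_{\partial D_1}\partial_\nu u\cdot\psi_\alpha=0,&1\le\alpha\le\frac{d(d+1)}2,\\
u=\varphi&\text{on }\partial D.
\end{cases}
\end{equation}
Its solution $u\in H^1(D;\R^d)\cap C^1(\overline\Omega;\R^d)$ minimizes
\[
E(v):=\int_D\sigma(v):e(v)
\]
among all $v\in H^1(D;\R^d)$ that are rigid in $D_1$ and equal $\varphi$ on $\partial D$; see the appendix of \cite{BLL}. Let
\[
\rho=\rho_d(\ep):=\begin{cases}\sqrt\ep,&d=2,\\ |\log\ep|^{-1},&d=3,\\ 1,&d\ge4.\end{cases}
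\]
Constants $C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $d,\gamma,\delta_0,R$, the $\kappa_i$, and the size and $C^{2,\gamma}$ character of $D$ and $D_1$. They do not depend on $\ep$.

\begin{theorem}[Upper bound]\label{upper}
Let $\varphi\in C^2(\partial D;\R^d)$ and $0<\ep<1/2$, and let $u$ solve \eqref{main}. Then, with $\ell(x):=\dist(x,\overline{P_1P})$,
\begin{equation}\label{pointwise}
|\nabla u(x)|\le C\Big(\frac{\rho_d(\ep)+\ell(x)}{\ep+\ell(x)^2}+1\Big)\|\varphi\|_{C^2(\partial D)},\qquad x\in\Omega.
\end{equation}
Moreover,
\begin{equation}\label{uniform}
\|\nabla u\|_{L^\infty(\Omega)}\le\frac{C\rho_d(\ep)}{\ep}\|\varphi\|_{C^2(\partial D)},\qquad
\|\nabla u\|_{L^\infty(D_1)}\le C\|\varphi\|_{C^2(\partial D)}.
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{BJL} together with the pointwise refinement stated after it.

For the lower bound we fix $D$, $\varphi$ and the touching inclusion $D_1^*$, and let $\ep\to0$ in $D_1=D_1^*+\ep e_d$. Let $u^*\in H^1(D;\R^d)$ be the displacement when $D_1^*$ is pinned at $P$ but free to rotate:
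\begin{equation}\label{pinned}
\begin{cases}
\LL u^*=0&\text{in }D\setminus\overline{D_1^*},\\
u^*\in\operatorname{span}\{\psi_\alpha:\alpha>d\}&\text{in }D_1^*,\\
\int_{\partial D_1^*}\partial_\nu u^*\cdot\psi_\alpha=0,&\alpha>d,\\
u^*=\varphi-\varphi(P)&\text{on }\partial D.
\end{cases}
\end{equation}
Let $u_0^*\in H^1(D;\R^d)$ be the displacement when $D_1^*$ is clamped, that is, when the two middle lines are replaced by $u_0^*=0$ in $D_1^*$. Define
\[
Q:=\int_{\partial D_1^*}\partial_\nu u^*\in\R^d,\qquad
b_\alpha^*:=\int_{\partial D_1^*}\partial_\nu u_0^*\cdot\psi_\alpha .
\]
We check in Section \ref{sec5} that these are well defined, as principal values at $P$ if $d=2$. The $b_\alpha^*$ are the blow-up factors of \cite{BJL}.

\begin{theorem}[Lower bound]\label{lower}
As $\ep\to0$, uniformly for $x\in\overline{P_1P}$,
\begin{equation}\label{twosided}
\frac{|Q|}{C}-o(1)\le\frac{\ep}{\rho_d(\ep)}\,|\nabla u(x)|\le C|Q|+o(1).
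\end{equation}
Thus $|\nabla u|$ is bounded below on $\overline{P_1P}$ by a positive multiple of $\rho_d(\ep)/\ep$ for all small $\ep$ if and only if $Q\ne0$. If $b_\alpha^*=0$ for all $\alpha>d$, then $Q=(b_1^*,\dots,b_d^*)$.
\end{theorem}

\begin{remark}\label{rem}
In \cite{BJL} the lower bound is asserted when $b_{k}^*\neq0$ for some $k\le d$ and
\begin{itemize}
\item[(i)] $d=2$ and $\nabla_{x'}\varphi^{k}(P)=0$; or
\item[(ii)] $d=3$; or
\item[(iii)] $d\ge4$ and $b_\alpha^*=0$ for all $\alpha\neq k$.
\end{itemize}
Theorem \ref{lower} contains (iii). Being an equivalence, it also covers every instance of (i) and (ii) in which the conclusion is true. As stated, however, (i) and (ii) are false; see Example \ref{example}. The force $Q-(b_1^*,\dots,b_d^*)$ caused by the rotation of the inclusion is treated as an error term in \cite{BJL}, but it can cancel $(b_1^*,\dots,b_d^*)$.
\end{remark}

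Section \ref{sec2} reduces Theorem \ref{upper} to a formula for the gradient in the gap and an estimate for the force on the inclusion. These are proved in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} treats the lower bound. The only regularity theory we use is the classical local estimate \eqref{ADN}. We end the introduction with the earlier work and our debts to it.

The rates $\rho_d(\ep)/\ep$ were established in all dimensions for perfect conductors by Bao, Li and Yin \cite{BLY}, and as upper bounds for two rigid inclusions by Bao, Li and Li \cite{BLL,BLL2}. Following these papers, \cite{BJL} splits $u$ into $\frac{d(d+1)}2+1$ solutions of Dirichlet problems. It estimates each by the energy iteration of Li, Li, Bao and Yin \cite{LLBY}, and then estimates and inverts the matrix of their mutual energies. This scheme was developed further by Li and Zhao \cite{LZ} and by Miao and Zhao \cite{MZ}. For symmetric gaps and special boundary data, the lower bounds in \cite{MZ} use determinants that already take the rotations into account. Li \cite{Li} obtained lower bounds for two inclusions from the force in a touching problem, and Kang and Yu \cite{KY} treated two planar inclusions by singular functions. See \cite{DY} for a recent survey.

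We borrow the auxiliary function $\bar v$, the energy bound for the rigid displacement, and the cancellation \eqref{odd} from \cite{BLL,BJL}. Estimates like Theorem \ref{gap} also appear there. Our proof of it uses the method of exponential weights, as in Agmon \cite{Ag}. Reading off a potential difference from the flux through the gap is the approach of Gorb and Novikov \cite{GN} to the scalar $p$-Laplacian; see also \cite{CS,DYZ}. Those arguments use the maximum principle. Lemma \ref{weighted} takes its place here, and lets us apply the approach to the elastic displacement as a whole.

\section{Outline of the proof of Theorem \ref{upper} (Upper bound)}\label{sec2}

Subtracting a constant and scaling, we assume $\varphi(0)=0$ and $\|\varphi\|_{C^2(\partial D)}\le1$. Boundary data are extended to $C^2(\R^d)$ with comparable norm. In $\Omega_{2R}$ put
\[
\delta:=\ep+|x'|^2,\qquad H:=\ep+h_1(x')-h(x'),\qquad \bar v:=\frac{x_d-h(x')}{H}.
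\]
Then $H\asymp\delta$, $|x_d|\le C\delta$ and $|x|\le C\sqrt\delta$. Differentiation gives
\begin{equation}\label{vbar}
\partial_d\bar v=\frac1H,\qquad|\nabla_{x'}\bar v|\le C\delta^{-1/2},\qquad|\nabla^2\bar v|\le C\delta^{-3/2}.
\end{equation}
The rate $\rho$ enters through the elementary integral
\begin{equation}\label{I}
I:=\int_{|x'|<R}\frac{dx'}{H}\asymp\int_0^R\frac{t^{d-2}\,dt}{\ep+t^2}\asymp\frac1{\rho}.
\end{equation}

Consider any $v\in H^1(D;\R^d)$ such that
\begin{equation}\label{general}
\LL v=0\ \text{ in }\Omega,\qquad v=a+Ax\ \text{ in }D_1,\qquad v=\phi\ \text{ on }\partial D,
\end{equation}
where $a\in\R^d$, $A$ is skew-symmetric, $\phi\in C^2$ and $\phi(0)=0$. For use in Section \ref{sec5} we allow $\ep=0$ when $a=0$. Set
\[
M=M(v):=\|v\|_{L^2(D)}+\|\phi\|_{C^2(\partial D)}.
\]
Since $D_1$ contains a ball of fixed radius,
\begin{equation}\label{aA}
|a|+|A|\le CM.
\end{equation}

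\begin{theorem}\label{gap}
Let $v$ satisfy \eqref{general}. Then $|\nabla v|\le CM$ in $\Omega\setminus\Omega_R$, and there is a constant $d\times(d-1)$ matrix $S$ with $|S|\le CM$ such that
\begin{equation}\label{formula}
\nabla v=\frac{(a+Sx')\otimes e_d}{H}+O\Big(M+\frac{|a|}{\sqrt\delta}\Big)\quad\text{in }\Omega_R.
\end{equation}
\end{theorem}

\begin{prop}\label{force}
Let $v$ satisfy \eqref{general} with $\ep>0$, and let $F:=\int_{\partial D_1}\partial_\nu v$. Then
\[
\frac{|a|}{\rho}\le C(|F|+M),\qquad |F|\le C\Big(\frac{|a|}{\rho}+M\Big).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{upper}]
We first bound $M(u)$. Glue $\bar v$ to $(1-\dist(x,D_1)/\kappa_3)_+$ by a cutoff in $R<|x'|<2R$. By \eqref{sep}, this gives $\chi:D\to[0,1]$ with $\chi=1$ in $D_1$, $\chi=0$ on $\partial D$, $\chi=\bar v$ in $\Omega_R$, and $|\nabla\chi|\le C$ outside $\Omega_R$. The field $g_0:=(1-\chi)\varphi$ vanishes in $D_1$ and equals $\varphi$ on $\partial D$. In $\Omega_R$ we have $|\varphi|\le C\sqrt\delta$, so $|\nabla g_0|^2\le C/H$. Hence $\|g_0\|_{H^1(D)}\le C$, and $E(u)\le E(g_0)\le C$ by minimality. Integration by parts gives Korn's inequality
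\begin{equation}\label{korn}
E(\zeta)=\int_D\mu|\nabla\zeta|^2+(\lambda+\mu)(\nabla\cdot\zeta)^2\ge\frac1C\|\zeta\|_{H^1(D)}^2,\qquad\zeta\in H_0^1(D;\R^d).
\end{equation}
Taking $\zeta=u-g_0$, we get $\|u\|_{H^1(D)}\le C$, and so $M(u)\le C$.

Write $u=a+Ax$ in $D_1$. Then $|\nabla u|=|A|\le C$ there, by \eqref{aA}. The force $F$ vanishes by \eqref{main}, so Proposition \ref{force} gives $|a|\le C\rho$. Theorem \ref{gap} now yields
\[
|\nabla u|\le C\Big(\frac{\rho+|x'|}{\delta}+1\Big)\ \text{ in }\Omega_R,\qquad|\nabla u|\le C\ \text{ in }\Omega\setminus\Omega_R.
\]
This is \eqref{pointwise}, because $|x'|\le\ell(x)\le C\sqrt\delta$ in $\Omega_R$. Finally, \eqref{uniform} follows from $|x'|/\delta\le\ep^{-1/2}\le C\rho/\ep$.
\end{proof}

\section{Proof of Theorem \ref{gap} and estimates of $|\nabla v|$}\label{sec3}

We recall the local $W^{2,p}$ estimate for the Dirichlet problem \cite{ADN}. Suppose that $w\in H^1(G)$ solves $\LL w=f$ in a bounded domain $G$ and vanishes on a relatively open, possibly empty, $C^2$ portion $T$ of $\partial G$. If $G'\subset G$ has positive distance from $\partial G\setminus T$, then, taking $p=2d$ and using the Sobolev embedding,
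\begin{equation}\label{ADN}
\|w\|_{C^{1,1/2}(G')}\le C\big(\|w\|_{L^2(G)}+\|f\|_{L^\infty(G)}\big).
\end{equation}
Here $C$ depends on $d$, $\delta_0$, that distance, the size of $G$ and the $C^2$ character of $T$.

\begin{lemma}\label{weighted}
Let $w\in H^1(\Omega_{2R};\R^d)$ vanish on the top and bottom of $\Omega_{2R}$ and solve $\LL w=f$. For $z\in\Omega_R$, put $r:=\delta(z)$ and $N:=\{x\in\Omega_{2R}:|x'-z'|<R\sqrt r\}$. Then
\[
|\nabla w(z)|\le C\big(\|w\|_{L^2(N)}+r\|f\|_{L^\infty(N)}\big).
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(N)$. Note that $r<1$. Since $\sqrt\delta$ is $1$-Lipschitz in $x'$ and $R\le1/2$, we have $H\asymp\delta\asymp r$ in $N$. For $\theta>0$ to be chosen, let
\[
\eta:=e^{-\theta|x'-z'|/r}-\tau,\qquad\tau:=e^{-\theta R/\sqrt r}.
\]
Then $\eta\ge0$ and $|\nabla\eta|=\theta(\eta+\tau)/r$ in $N$, and $\eta w\in H_0^1(N)$. Testing the equation with $\eta^2w$ gives
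\begin{multline*}
\mu\|\nabla(\eta w)\|^2+(\lambda+\mu)\|\nabla\cdot(\eta w)\|^2\\
=\mu\|w\otimes\nabla\eta\|^2+(\lambda+\mu)\|w\cdot\nabla\eta\|^2-\int_N\eta^2f\cdot w .
\end{multline*}
Poincar\'e's inequality on vertical segments gives $\|\eta w\|\le Cr\|\nabla(\eta w)\|$. Therefore
\[
\|\eta w\|^2\le C_0\theta^2\big(\|\eta w\|^2+\tau^2\|w\|^2\big)+C_0r^2\|\eta f\|\,\|\eta w\|,
\]
with $C_0$ independent of $\theta$. Fix $\theta$ by $C_0\theta^2=1/2$. Since $\tau\le Cr^{1+d/2}$ and $\|\eta\|\le Cr^{d/2}$, we obtain
\begin{equation}\label{etaw}
\|\eta w\|\le\tau\|w\|+2C_0r^2\|\eta f\|\le Cr^{1+d/2}\big(\|w\|+r\|f\|_{L^\infty(N)}\big).
\end{equation}

On $G:=N\cap\{|x'-z'|<Rr/2\}$ we have $\eta\ge e^{-\theta R/2}-e^{-\theta R}>0$. After dilation by $1/r$, the set $G$ has width and height comparable to $1$, and its top and bottom are uniformly $C^2$. So \eqref{ADN} gives
\[
r|\nabla w(z)|\le C\big(r^{-d/2}\|\eta w\|+r^2\|f\|_{L^\infty(N)}\big),
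\]
and the lemma follows from \eqref{etaw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
By \eqref{sep}, a ball of small fixed radius centered in $\Omega\setminus\Omega_R$ meets at most one of $\partial D$ and $\partial D_1$. Applying \eqref{ADN} there to $v-\phi$ or to $v-a-Ax$ gives $|\nabla v|\le CM$ in $\Omega\setminus\Omega_R$.

In $\Omega_{2R}$, set
\[
J:=a+Ax-\phi,\qquad S:=\nabla_{x'}J(0),\qquad g:=\phi+\bar vJ .
\]
Then $\|J\|_{C^2}\le CM$ by \eqref{aA}, and Taylor's formula gives $J=a+Sx'+O(M\delta)$. In particular $|J|\le|a|+CM\sqrt\delta$. By \eqref{vbar},
\[
\Big|\nabla g-\frac{(a+Sx')\otimes e_d}{H}\Big|+\delta|\nabla^2g|\le C\Big(M+\frac{|a|}{\sqrt\delta}\Big).
\]
The function $w:=v-g$ vanishes on the top and bottom of $\Omega_{2R}$, solves $\LL w=-\LL g$, and satisfies $\|w\|_{L^2(\Omega_{2R})}\le CM$. Since $\delta\asymp r$ in $N$, Lemma \ref{weighted} gives $|\nabla w|\le C(M+|a|/\sqrt\delta)$ in $\Omega_R$. This proves \eqref{formula}.
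\end{proof}

\section{Proof of Proposition \ref{force} and estimates of the force}\label{sec4}

Let $\Lambda:=\operatorname{diag}(\mu,\dots,\mu,\lambda+2\mu)$. A displacement with gradient $\xi\otimes e_d$ has $\sigma e_d=\Lambda\xi$. On $\Gamma_R$ we have $n\,dS=(\nabla h_1,-1)\,dx'$ and $|\nabla h_1|\le C\sqrt\delta$. Hence \eqref{formula} gives
\begin{equation}\label{traction}
\partial_\nu v\,dS=\Big[-\frac{\Lambda(a+Sx')}{H}+O\Big(M+\frac{|a|}{\sqrt\delta}\Big)\Big]dx'\quad\text{on }\Gamma_R.
\end{equation}
The term containing $S$ is almost odd. Indeed, $|H(x')-H(-x')|\le C|x'|^{2+\gamma}$ by Taylor's formula. Pairing $x'$ with $-x'$, we find for $0<s<t\le R$ that
\begin{equation}\label{odd}
\Big|\int_{s<|x'|<t}\frac{x'}{H}\,dx'\Big|\le C\int_{|x'|<t}|x'|^{\gamma-1}dx'\le Ct^\gamma .
\end{equation}

\begin{proof}[Proof of Proposition \ref{force}]
Integrate \eqref{traction}, using \eqref{odd} and the Cauchy--Schwarz bound $\int_{|x'|<R}\delta^{-1/2}dx'\le C\sqrt I$. This gives
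\begin{equation}\label{neck}
\int_{\Gamma_R}\partial_\nu v=-I\Lambda a+O\big(M+|a|\sqrt I\big).
\end{equation}
The rest of $\partial D_1$ contributes $O(M)$ to $F$. By Young's inequality and \eqref{aA},
\[
|F+I\Lambda a|\le\frac\mu2I|a|+CM.
\]
Since $\mu|a|\le|\Lambda a|\le C|a|$, both assertions follow from \eqref{I}.
\end{proof}

The proof of Theorem \ref{upper} is now complete.

\section{Proof of Theorem \ref{lower} (Lower bound)}\label{sec5}

We compare $u$ with the solution $u^\ep$ of the pinned problem, that is, of \eqref{pinned} with $D_1$ in place of $D_1^*$. Thus $u^0=u^*$. We keep the normalization of $\varphi$.

\begin{lemma}\label{limit}
For small $\ep\ge0$ the pinned problem has a unique solution, and
\[
Q_\ep:=\int_{\partial D_1}\partial_\nu u^\ep\longrightarrow Q\qquad\text{as }\ep\to0 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $v$ satisfy \eqref{general} with $a=0$ and $\ep\ge0$. By \eqref{formula}, $|\nabla v|\le CM/\sqrt\delta$ in $\Omega_R$, and hence $|v|\le CM\sqrt\delta$ there by vertical integration. For every $\alpha$,
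\begin{equation}\label{tail}
\Big|\int_{\Gamma_t}\partial_\nu v\cdot\psi_\alpha\Big|\le CMt^\gamma,\qquad0<t\le R.
\end{equation}
For $\alpha>d$ this holds because the integrand is $O(M)$. For $\alpha\le d$ it follows from \eqref{traction} and \eqref{odd}, which also show that the principal value exists when $\ep=0$.

Let $\zeta\in H_0^1(D;\R^d)$ be rigid in $D_1$. Green's formula reads
\begin{equation}\label{green}
\int_D\sigma(v):e(\zeta)=-\int_{\partial D_1}\partial_\nu v\cdot\zeta .
\end{equation}
It remains valid for $\ep=0$ if $\zeta/\sqrt\delta$ is bounded in $\Omega_R$. To see this, integrate by parts in $\Omega\setminus\overline{\Omega_t}$ and let $t\to0$. On the side $|x'|=t$ the integrand is bounded and the area tends to zero.

\textbf{Step 2.} Minimize $E$ among the fields that equal $\varphi$ on $\partial D$ and have the form $Ax$ in $D_1$, with $A$ skew-symmetric. This closed affine class contains the field $g_0$ of Section \ref{sec2}, also for $\ep=0$. By \eqref{korn} there is a minimizer $u^\ep$, and $\|u^\ep\|_{H^1(D)}\le C$. It solves $\LL u^\ep=0$ in $\Omega$. The variations $\zeta=\chi\psi_\alpha$, $\alpha>d$, give the third line of \eqref{pinned} by \eqref{green}. The difference $v$ of two solutions has $E(v)=0$, by \eqref{green} with $\zeta=v$, so it vanishes. The same argument gives the existence and uniqueness of $u_0^*$.

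\textbf{Step 3.} Write $u^\ep=A_\ep x$ in $D_1$. Every sequence $\ep\to0$ has a subsequence along which $u^\ep\rightharpoonup v$ in $H^1(D)$ and $A_\ep\to A$. The limit satisfies \eqref{general} with $\ep=0$, $a=0$ and $\phi=\varphi$.

Fix $t\in(0,R)$. For small $\ep$, the functions $(u^\ep-A_\ep x)(\cdot+\ep e_d)$ solve the Lam\'e system in a fixed one-sided neighborhood of $\partial D_1^*\setminus\Gamma_t$ and vanish on $\partial D_1^*$. By \eqref{ADN} and the Arzel\`a--Ascoli theorem, they converge to $v-Ax$ in $C^1$ up to this part of the boundary. Using \eqref{tail} on $\Gamma_t$ and then letting $t\to0$, we get
\[
\int_{\partial D_1}\partial_\nu u^\ep\cdot\psi_\alpha\longrightarrow\int_{\partial D_1^*}\partial_\nu v\cdot\psi_\alpha\qquad\text{for every }\alpha .
\]
The cases $\alpha>d$ show that $v=u^*$. The cases $\alpha\le d$ then give $Q_\ep\to Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
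Let $u=a+Ax$ in $D_1$. The difference $v:=u-u^\ep$ satisfies \eqref{general} with $\phi=0$ and the same $a$. Its force is $F=-Q_\ep$, and $\int_{\partial D_1}\partial_\nu v\cdot\psi_\alpha=0$ for $\alpha>d$. Green's formula gives $E(v)=Q_\ep\cdot a$. By \eqref{korn} and \eqref{aA},
\[
M(v)^2\le C|Q_\ep||a|,\qquad\text{and so}\qquad M(v)\le C|Q_\ep|.
\]
Proposition \ref{force} therefore gives
\[
\frac{|a|}\rho\le C|Q_\ep|,\qquad|Q_\ep|\le C\frac{|a|}\rho+C\sqrt{|Q_\ep||a|}.
\]
As $\rho\le C$, it follows that $|a|\asymp\rho|Q_\ep|$.

Now apply \eqref{formula} to $u$ on $\overline{P_1P}$, where $x'=0'$ and $H=\delta=\ep$. Since $M(u)\le C$, $|a|\le C\rho$ and $\sqrt\ep\le C\rho$, we obtain
\[
\frac\ep\rho|\nabla u|=\frac{|a|}\rho+O(\sqrt\ep)\quad\text{on }\overline{P_1P}.
\]
Together with Lemma \ref{limit}, this proves \eqref{twosided}. Finally, if $b_\alpha^*=0$ for all $\alpha>d$, then $u_0^*$ solves \eqref{pinned}. Hence $u^*=u_0^*$ and $Q=(b_1^*,\dots,b_d^*)$.
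\end{proof}

It remains to justify the claim about (i) and (ii) in Remark \ref{rem}.

\begin{example}\label{example}
Let $d=2$ or $3$. For $0<s<1/2$ and $c:=1-s/2$, take
\[
D=B_1(e_d),\qquad D_1^*=\Big\{4|x'|^2+\frac{(x_d-c)^2}{c^2}<1\Big\},\qquad\varphi=x_de_1-x_1e_d .
\]
The ellipsoid $D_1^*\subset D$ touches $\partial D$ only at $P=0$, and its principal curvatures at the two poles equal $4c>3$. So for fixed $s$ the standing assumptions hold uniformly for small $\ep$. Since $\varphi$ is rigid, $u=\varphi$ solves \eqref{main}, and there is no blow-up. Also $\nabla_{x'}\varphi^1(P)=0$. We show that nevertheless $b_1^*>0$ when $s$ is small, so that (i) or (ii) holds with $k=1$.

Besides the cusp at $P$, the set $D\setminus\overline{D_1^*}$ has a gap of width $s$ at $2e_d$. Both narrow regions satisfy \eqref{convex}, and \eqref{sep} holds outside their union, with constants independent of $s$. The constants below are therefore independent of $s$. Let $I_s\asymp1/\rho_d(s)$ be the integral \eqref{I} for the upper gap. Construct $\chi$ as in Section \ref{sec2}, now linear in $x_d$ in both narrow regions. Then $\|(1-\chi)\varphi\|_{H^1(D)}^2\le CI_s$. Minimality and \eqref{korn} give $M(u_0^*)\le C\sqrt{I_s}$.

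The proofs of \eqref{formula}, \eqref{neck} and \eqref{tail} use the equation only in $\Omega_{2R}$, so they apply to each narrow region separately. By \eqref{tail} and \eqref{ADN}, the part of $\partial D_1^*$ outside the upper gap contributes $O(\sqrt{I_s})$ to $b_1^*$. In the upper gap, reflect in the plane $x_d=1$, which preserves $\LL$ and the direction $e_1$. Apply \eqref{neck} to $u_0^*-\varphi(2e_d)$, for which $a=-2e_1$. Altogether,
\[
b_1^*=2\mu I_s+O\big(\sqrt{I_s}\big).
\]
For $d=2,3$ we have $I_s\to\infty$ as $s\to0$. Hence $b_1^*>0$ for every sufficiently small fixed $s$.
\end{example}

\end{document}
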